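\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eqr}[1]{Eq.~\ref{#1}}
\newcommand{\secr}[1]{Sec.~\ref{#1}}
\allowdisplaybreaks

\begin{document}

\title{Certified Mott lobes and the threshold for re-entrance in the one-dimensional Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The re-entrant Mott lobe of the 1D Bose-Hubbard model, and the Kosterlitz-Thouless point $t_{\rm KT}$ at its tip, are known through extrapolations in system size or entanglement. Here we construct approximations whose errors are rigorously controlled, at every filling and with no cutoff on the occupation. A switching identity for two copies of the system shows that one inequality, evaluated on a block of $L$ sites, certifies that the infinite chain is a Mott insulator. The certified points reach to within $O(L^{-1/6})$ of the exact phase boundaries and give lower bounds that converge to $t_{\rm KT}$. It follows that the gap closes continuously and that no insulator exists at fractional filling. For a chain with alternating hopping we prove re-entrance outright. For the uniform chain we prove that the block length needed to display re-entrance diverges with the filling $n$. With additional scaling hypotheses we find that the matrix size threshold, $\chi=8$ at unit filling, grows as $n^{0.74}$ up to logarithms.
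\end{abstract}

\maketitle

\section{Introduction}
Few interacting quantum systems have been examined as closely as the Bose-Hubbard model (BHM)~\cite{Fisher89}, whose transition between a Mott insulator (MI) and a superfluid (SF) is observed with cold atoms in optical lattices~\cite{Greiner02}. In one dimension (1D) the unit-filled MI lobe bends downwards before it ends at a Kosterlitz-Thouless (KT) point. Raising the hopping at fixed chemical potential can therefore melt the insulator, restore it, and melt it again~\cite{Elstner99,Kuhner00}.

Pino {\em et al}.~\cite{Pino12} asked how much entanglement an approximation must retain to capture this re-entrance. Using infinite matrix product states (MPS) of matrix size $\chi$ at unit filling, they found the threshold $\chi\geq8$. They also observed that their lobes, like those of cluster mean-field theory, grow towards the exact lobe from the inside. Extrapolating the tips gave $t_{\rm KT}=0.30\pm0.01$.

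Later work has sharpened this number~\cite{Carrasquilla13,Zuo21,Thamm25}, but every estimate still rests on an assumed scaling form. To our knowledge it has not been proved that any of these approximate lobes lies inside the true one. Rigorous results on the MI phase are perturbative in the hopping~\cite{Ueltschi99,Fernandez06}, or concern the mean-field functional itself~\cite{Farhat26}. The dependence of the threshold on the filling is also unknown.

In this work we give a sequence of approximations that provably lies inside the exact lobes and provably exhausts them. It is a small modification of cluster mean-field theory, in which entanglement is confined to a block of $L$ sites. We use it to bound $t_{\rm KT}$ at every filling, to prove re-entrance when the hopping alternates, and to show that the threshold for re-entrance diverges with the filling. Everything up to \secr{scaling} is proved, while that subsection relies on scaling hypotheses which it lists. We do not improve the best numerical value of $t_{\rm KT}$ at unit filling. For the uniform chain we reduce re-entrance to a finite calculation but do not carry it out.

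After collecting some elementary properties of the model in \secr{BHM}, we derive the block criterion and its converse in \secr{reentrance} and apply them to re-entrance. \secr{kt} turns to the KT point and to higher fillings, and \secr{conclusion} summarizes.

\section{Bose-Hubbard model}
\label{BHM}
With the on-site repulsion as the unit of energy the Hamiltonian is
\begin{equation}
H=-\sum_{\av{xy}}t_{xy}(b_x^\dagger b_y+\textrm{H.c.})+\sum_xV(n_x), \nonumber
\end{equation}
where $n_x=b_x^\dagger b_x$, $V(n)=\half n(n-1)-\mu n$ and $t_{xy}\geq0$. Unless stated otherwise the lattice is a chain with $t_{xy}=t$. The occupations are unrestricted.

On a finite connected lattice the Perron-Frobenius theorem shows that the lowest state at each particle number $N$ is unique and strictly positive in the Fock basis. The overall ground state, of energy $\Omega$, is thus unique except at a discrete set of $\mu$ where $N$ jumps. We call these values the {\em levels} of the system.

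Let $\bar n\geq1+2t+|\mu|$ be a constant covering the parameters under consideration. In any ground state $\av{b_x^\dagger[H,b_x]}\geq0$, that is,
\begin{equation}
\av{n_x(n_x-1)}\leq\mu\av{n_x}+\sum_yt_{xy}\av{b_x^\dagger b_y}. \nonumber
\end{equation}
Applying the Cauchy-Schwarz inequality at the most populated site gives $\av{n_x}\leq\bar n$ for all $x$. Joining two open chains therefore lowers the ground state energy by an amount between $0$ and $2t\bar n$. Hence the energy $\Omega_L$ of an open chain of $L$ sites obeys
\begin{equation}
0\leq\Omega_L(\mu)-L\omega(\mu)\leq2t\bar n, \label{eq:surface}
\end{equation}
where $\omega$ is the energy density of the infinite chain. Rings have the same limit $\omega$.

An insulator is a {\em plateau}, meaning an open interval of $\mu$ on which the density $\rho=-\partial\omega/\partial\mu$ is constant. The $n$th lobe is $\mu_-(t)<\mu<\mu_+(t)$, where $\mu_\pm$ are the one-sided derivatives at $\rho=n$ of the convex canonical energy density $e(\rho)$. Its gap is $\Delta=\mu_+-\mu_-$. We write $t_{\rm KT}(n)$ for the infimum of the $t$ at which $\Delta$ vanishes. Our proofs assume nothing about the nature of this point, nor that it is finite.

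\section{Re-entrance and finite blocks}
\label{reentrance}
Take an open block of $L$ sites with $\mu$ not a level. Its static susceptibility is
\begin{equation}
\Gamma_L(x,y)=\av{b_xRb_y^\dagger}+\av{b_y^\dagger Rb_x},\quad R=(H-\Omega_L)^{-1}. \nonumber
\end{equation}
We say that $(t,\mu)$ is {\em certified} by the block if, for some site $o$,
\begin{equation}
\varphi_L(o)=t\left[\Gamma_L(o,1)+\Gamma_L(o,L)\right]<1. \label{eq:criterion}
\end{equation}
For $o=1$ this is the stability condition of the MI in cluster mean-field theory. The modification is that the response may be read at any site. We will establish two statements.

(i) A certified point lies in a plateau of the infinite chain. The density there is an integer and the susceptibility decays exponentially with distance.

(ii) For large $L$, every point of every plateau is within $O(L^{-1/6})$ in $\mu$ of a point of that plateau certified by $L$ sites.

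For classical ferromagnets, criteria of this kind follow from the inequalities of Simon, Lieb and Rivasseau~\cite{Simon80}, and they underlie modern proofs of sharpness~\cite{Duminil16}. Those results do not cover the BHM, whose world lines are directed in time. Our substitute draws on loop representations of quantum spins~\cite{Ueltschi13} and on loop switching in the classical XY model~\cite{Engelenburg23}. Doubled Fock spaces have previously been used to obtain Griffiths inequalities for bosons~\cite{Miyao16,Farhat26}.

\subsection{Switching between two copies}
Consider any finite lattice at inverse temperature $\beta$. Let $F$ be a list of operators $b_x(\tau)$ and $b_x^\dagger(\tau)$ at imaginary times in $[0,\beta)$, with a prescribed order when times coincide. Let $Z(F)\geq0$ be the unnormalized trace of their time-ordered product, and put $Z=Z(\emptyset)$.

Introduce two copies of the system, with operators $\psi_{x1}$ and $\psi_{x2}$. Assign the {\em charge} $+1$ to $\psi_1$ and $\psi_2^\dagger$, and $-1$ to $\psi_1^\dagger$ and $\psi_2$. Splitting $F$ into a part $F_1$ acting on the first copy and a part $F_2$ acting on the second then gives each of its operators a charge. We claim that
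\begin{equation}
Z(F_1)Z(F_2)={\sum_p}'\,W(p),\qquad W(p)\geq0, \label{eq:pairing}
\end{equation}
where the sum runs over those pairings $p$ of $F$ that join opposite charges, and where $W(p)$ does not depend on the splitting.

To prove this, set $N_x=n_{x1}+n_{x2}$. The total on-site energy is
\begin{equation}
V(n_{x1})+V(n_{x2})=V(N_x)-P_x^\dagger P_x, \nonumber
\end{equation}
with $P_x=\half\sum_\sigma\psi_{x\sigma}\psi_{x\bar\sigma}$ and $\bar\sigma$ the copy other than $\sigma$. Expand the two-copy trace in a Dyson series around $\sum_xV(N_x)$. The vertices $t_{xy}\sum_\sigma\psi_{x\sigma}^\dagger\psi_{y\sigma}$ and $P_x^\dagger P_x$ both enter with a positive sign. The series converges at each total particle number and its terms are non-negative, so it may be rearranged freely.

Each term factorizes over sites. An operator changes $N_x$ by $\pm1$ whichever copy it acts on. The factor at $x$ therefore has the form $\sum_Nf(N)\,{\rm tr}_N\,w$. Here $w$ is the ordered product of the operators at $x$, ${\rm tr}_N$ is the trace over states with $N_x=N$, and $f(N)\geq0$ does not depend on the copy labels. Wick's theorem for the Gaussian weight $q^{N_x}$ gives
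\begin{equation}
\sum_Nq^N{\rm tr}_N\,w=\frac{1}{(1-q)^2}\sum_\pi\prod_{(ij)\in\pi}\frac{q^{\,r_{ij}}}{1-q}\,\delta_{\sigma_i\sigma_j}. \nonumber
\end{equation}
The contraction $\pi$ pairs each $\psi$ with a $\psi^\dagger$, and $r_{ij}$ is $1$ if $\psi^\dagger$ stands on the left and $0$ otherwise. Every power series on the right has non-negative coefficients. Thus ${\rm tr}_N\,w=\sum_\pi c_N(\pi)\prod\delta_{\sigma_i\sigma_j}$, with $c_N(\pi)\geq0$ independent of the labels.

The trace is now a sum over unlabelled diagrams of non-negative weight, each multiplied by its number of allowed labellings. Link two operators if they are contracted, or if together they form a hopping term, a $P$ or a $P^\dagger$. In all these cases the constraint on the labels is precisely that linked operators have opposite charges.

Operators in $F$ carry one link and all others carry two, so a diagram consists of closed loops and open strands. Contractions and vertex links alternate along them. A loop thus has even length and two labellings. A strand has an odd number of links, so it has one labelling if its ends have opposite charges and none otherwise. Collecting the diagrams whose strands induce the pairing $p$ proves \eqr{eq:pairing}.

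Now put a list $b_oF$ entirely in the first copy. In any contributing pairing $b_o$ is joined to a creation operator $b_a^\dagger$ of $F$. Moving both to the second copy reverses both charges, so the pairing still contributes. Hence
\begin{equation}
Z(b_oF)\,Z\leq\sum_{b_a^\dagger\in F}Z(b_ob_a^\dagger)\,Z(F\setminus a), \label{eq:gauss}
\end{equation}
a bosonic counterpart of Newman's Gaussian inequality~\cite{Newman75}. We need two of its consequences.

First, suppose that the lattice is connected and its ground state is unique. Let $D_{\pm k}$ be the least energy needed to add or remove $k$ particles. Iterating \eqr{eq:gauss} gives $\av{b_o^k(\tau)b_o^{\dagger k}}\leq k!\av{b_o(\tau)b_o^\dagger}^k$, and likewise for holes. Take $\beta\to\infty$ and then $\tau\to\infty$. The lowest states of the relevant sectors have positive overlaps, so comparing decay rates gives
\begin{equation}
D_{\pm k}\geq kD_{\pm1}. \label{eq:nobind}
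\end{equation}
As $\mu$ approaches a level, one of $D_{\pm1}$ must therefore vanish. Every entry of the susceptibility then diverges.

Second, let $S$ be a set of sites containing $o$, and let $\Gamma(x,y)=\int_0^\beta\av{b_x(\tau)b_y^\dagger}\,d\tau$. Expand $Z(b_o(\tau)b_y^\dagger)$ in the bonds that leave $S$. Each term is a positive multiple of a product $Z_S(b_oF)Z_{S^c}(F')$ of traces for the two decoupled parts, and we apply \eqr{eq:gauss} to the first factor. The partner $b_a^\dagger$ is either $b_y^\dagger$ or belongs to a hop $b_u^\dagger b_v$ into $S$. In the latter case its removal leaves $b_v$ behind as an external operator. Resumming the expansion and integrating over the times gives
\begin{equation}
\Gamma(o,y)\leq\Gamma_S(o,y)+\sum_{u\in S,\,v\notin S}\Gamma_S(o,u)\,t_{uv}\,\Gamma(v,y), \label{eq:simon}
\end{equation}
where $\Gamma_S$ refers to $S$ in isolation and vanishes for $y\notin S$. When both ground states are unique this passes to the limit $\beta\to\infty$.

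\subsection{Signature of the insulator in a finite block}
\label{forward}
We now prove (i). Around a certified point there is a neighbourhood in $(t,\mu)$ on which $\varphi_L(o)\leq\varphi<1$ and $\sum_y\Gamma_L(o,y)\leq C$. Take a ring of $M>L+1$ sites, with $\mu$ not one of its levels. The block can be placed so that any given site plays the role of $o$. Summing \eqr{eq:simon} over $y$ then gives $\sum_y\Gamma(x,y)\leq C/(1-\varphi)$. Iterating \eqr{eq:simon} for as long as $y$ lies outside the block gives
\begin{equation}
\Gamma(x,y)\leq\frac{C}{1-\varphi}\,\varphi^{\lfloor|x-y|/L\rfloor}, \label{eq:decay}
\end{equation}
uniformly in $M$. Since $\Gamma$ would diverge on approaching a level, the ring has no level in the neighbourhood. Its particle number $N_M$ is constant there, and so is $\rho=\lim N_M/M$. The point lies in a plateau, and the density is constant along any path of certified points.

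It remains to show that $\rho$ is an integer. Let $S$ now be the $2r+1$ sites centred on $o$, with $r=\lfloor M/2\rfloor-1$, and use \eqr{eq:pairing} to compare
\begin{equation}
Z_S(b_o^\dagger b_oF)\,Z_S\quad\textrm{and}\quad Z_S(F)\,Z_S(b_o^\dagger b_o). \nonumber
\end{equation}
Pairings that join $b_o$ to $b_o^\dagger$ contribute equally to both. In the others we exchange the copy labels of $b_o$ and of its partner. The two remainders are then bounded respectively by
\begin{align}
&\sum_{b_a^\dagger\in F}Z_S(b_o^\dagger\,F\setminus a)\,Z_S(b_ob_a^\dagger), \nonumber\\
&\sum_{b_a\in F}Z_S(b_o\,F\setminus a)\,Z_S(b_o^\dagger b_a). \nonumber
\end{align}
By the Cauchy-Schwarz inequality and the convexity of $\av{b_x(\tau)b_x^\dagger}$ in $\tau$, every normalized two-point function of $S$ is at most $1+\max_x\av{n_x}_S$. Resumming as before and letting $\beta\to\infty$, we obtain
\begin{equation}
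\left|\frac{N_M}{M}-\av{n_o}_S\right|\leq t(\bar n+1)\sum_v\Gamma(o,v), \label{eq:local}
\end{equation}
where $v$ runs over the outer ends of the two bonds leaving $S$. By \eqr{eq:decay} the right side is exponentially small in $M$.

The same estimate, with the same $S$, holds for the ring of $M+1$ sites. Thus $N_M/M-N_{M+1}/(M+1)$ is exponentially small. It is also an integer multiple of $1/[M(M+1)]$, so it vanishes for large $M$. Since $M$ and $M+1$ are coprime, $M$ divides $N_M$. This completes the proof of (i). In particular, every cluster mean-field lobe lies inside the exact one.

\subsection{Convergence of the certified lobes}
To prove (ii), first suppose that the block has no level within a distance $\delta$ of $\mu$, so that $D_{\pm1}\geq\delta$. The matrix $\Gamma_L$ is positive semidefinite. For a real unit vector $f$ put $b_f=\sum_xf_xb_x$. Using $R\leq(H-\Omega_L)/\delta^2$ in the sectors $N\pm1$ we find
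\begin{align}
\delta^2f\cdot\Gamma_Lf&\leq\av{[b_f,[H,b_f^\dagger]]} \nonumber\\
&=\sum_xf_x^2(2\av{n_x}-\mu)-2t\sum_xf_xf_{x+1}\leq3\bar n. \nonumber
\end{align}
Using $R\leq1/\delta$ gives $\Gamma_L(x,x)\leq3\bar n/\delta$. Let $h$ be the sum of the unit vectors on sites $1$ and $L$. Then
\begin{equation}
\sum_o\varphi_L(o)^2=t^2|\Gamma_Lh|^2\leq t^2\|\Gamma_L\|\,h\cdot\Gamma_Lh\leq\frac{36t^2\bar n^2}{\delta^3}. \nonumber
\end{equation}
Some site $o$ therefore satisfies \eqr{eq:criterion} as soon as
\begin{equation}
L\delta^3>36t^2\bar n^2. \label{eq:gapcrit}
\end{equation}
This is the step that needs the freedom to choose $o$.

Now take any plateau $(\mu_1,\mu_2)$, of density $\rho$. An open block may have levels inside it, for example from edge states, but it cannot have many. Let $\mu\in[\mu_1+d,\mu_2-d]$ and let $N$ be the particle number of a ground state of the block at $\mu$. The variational bound $\Omega_L(\mu\pm d)\leq\Omega_L(\mu)\mp dN$ and \eqr{eq:surface} give
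\begin{equation}
|N-\rho L|\leq2t\bar n/d. \nonumber
\end{equation}
So this interval contains at most $4t\bar n/d$ levels. Each of its subintervals of length $d$ then contains a point with $\delta\geq d^2/(2d+8t\bar n)$. That point satisfies \eqr{eq:gapcrit} when $d$ is a large enough multiple of $L^{-1/6}$, which proves (ii).

Statements (i) and (ii) together have three consequences for the exact phase diagram. First, every plateau contains a certified point, so the uniform chain has no insulating phase at fractional filling.

Second, outside the plateaus \eqr{eq:criterion} fails for every $L$ and $o$. Hence $\Gamma_L(o,1)+\Gamma_L(o,L)\geq1/t$ however far $o$ is from the ends, and every block has a level within $O(L^{-1/3})$ of $\mu$. The chain is gapless and its susceptibility does not decay. This leaves no room for an intermediate phase with short-ranged susceptibility.

Third, the boundaries $\mu_\pm(t)$ are continuous, so the gap cannot jump to zero at the tip. Indeed $\mu_+$ is an infimum of difference quotients of $e(\rho)$, each continuous in $t$, and so is upper semicontinuous. Similarly $\mu_-$ is lower semicontinuous. As $\mu_-\leq\mu_+$, this gives continuity wherever $\Delta=0$. Where $\Delta>0$ there are certified points arbitrarily close to both boundaries. They remain certified, with the same density, when $t$ changes slightly, which supplies the opposite semicontinuities.

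\subsection{Two-site lobes and re-entrance}
\label{twosite}
A point strictly inside a lobe lies between two certified points, whose filling is fixed by \eqr{eq:local}. A point strictly outside is recognized from the bounds that \eqr{eq:surface} places on the slope of the concave function $\omega$. Re-entrance of the infinite chain can thus always be established from finitely many finite blocks. We now do this by hand in a case where two sites suffice.

Omitting the term $-\mu N$, the lowest energies of two sites holding one, two and three bosons are
\begin{gather}
E_1=-t,\qquad E_2=\half\left(1-\sqrt{1+16t^2}\right), \nonumber\\
E_3=2-t-\sqrt{1+2t+4t^2}. \nonumber
\end{gather}
Put $\mu_h=E_2-E_1$ and $\mu_p=E_3-E_2$. Then $\mu_h<\mu_p$ for all $t$. By \eqr{eq:nobind} and continuity from $t=0$, the ground state has two bosons whenever $\mu_h<\mu<\mu_p$. The sum $\Gamma_s=\Gamma_2(1,1)+\Gamma_2(1,2)$ is the susceptibility of the mode $(b_1+b_2)/\sqrt2$, whose occupation is $z=1+4t/\sqrt{1+16t^2}$. Therefore
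\begin{equation}
\Gamma_s\leq\frac{z}{\mu-\mu_h}+\frac{z+1}{\mu_p-\mu}. \label{eq:dimer}
\end{equation}

Consider the infinite chain whose hoppings alternate between $t$ and $\lambda t$, with $0\leq\lambda\leq1/12$, and fix $\mu=1/25$. Taking $S$ to be a strongly coupled pair, the first paragraph of \secr{forward} applies with $\varphi=\lambda t\Gamma_s$. The weak bonds contribute at least $-\lambda tN$ to $H$, so at unit filling the energy per pair is at least $E_2-2\lambda t$. Product states give the upper bounds $E_1$ and $E_3$ at fillings $1/2$ and $3/2$. By convexity of $e(\rho)$,
\begin{equation}
\mu_-\geq\mu_h-2\lambda t,\qquad\mu_+\leq\mu_p+2\lambda t. \label{eq:outer}
\end{equation}

We follow the system as $t$ increases. For small $t$ we have $\varphi<1$, and the chain is a MI with $\rho=1$. At $t=5/48$ we have $\mu_h=1/16$, so \eqr{eq:outer} gives $\mu_-\geq13/288>\mu$ and hence $\rho<1$. At $t=3/5$ we have $\mu_h=-1/5$, $\mu_p>0.29$ and $z=25/13$, so that
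\begin{equation}
\varphi<\frac{1}{20}\left(\frac{25/13}{0.24}+\frac{38/13}{0.25}\right)<0.99. \nonumber
\end{equation}
This holds all the way down to $\lambda=0$, so the chain is again a MI with $\rho=1$. Finally at $t=2$ we have $\mu_p<-1$, so $\mu_+<\mu$ and $\rho>1$.

The unit-filled MI is thus left, re-entered and left again in the thermodynamic limit. The intervening regions may contain the half-integer insulators characteristic of superlattices~\cite{Buonsante04}. The block state used here has Schmidt rank three. The same proof applies to a periodic lattice of pairs in any dimension, provided the weak hoppings at each site sum to $\lambda t$. Re-entrance therefore requires neither a KT point nor one dimension.

\section{The Kosterlitz-Thouless transition}
\label{kt}

\subsection{Overview of known results}
At unit filling, finite-entanglement scaling has been refined to give $t_{\rm KT}=0.302(1)$~\cite{Zuo21}. The most precise value we know is $0.3053(2)$, obtained by matching numerical data to the KT flow~\cite{Thamm25}. Scaling of the gap gave $1/t_{\rm KT}=3.279(1)$, $5.587(1)$ and $7.876(2)$ for $n=1,2,3$~\cite{Carrasquilla13}.

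Larger fillings were studied numerically in Ref.~\cite{Danshita11}, and an empirical rescaling with $n$ is known in higher dimensions~\cite{Teichmann09}. Elstner and Monien attributed re-entrance to the combination of KT behaviour and particle-hole asymmetry~\cite{Elstner99}. Wang {\em et al}.\ noted that it must disappear at infinite filling, where the symmetry is restored~\cite{Wang18}.

\subsection{Bounds on the KT point}
Let $t_L$ be the supremum of those $t$ such that, at every smaller hopping, some point of the $n$th lobe is certified by at most $L$ sites. Then $t_L\leq t_{\rm KT}$. By (ii), every hopping below $t_{\rm KT}$ has a neighbourhood in which some block certifies a point of the lobe. Compactness then gives
\begin{equation}
t_1\leq t_2\leq\dots\longrightarrow t_{\rm KT}(n). \label{eq:tips}
\end{equation}
For this sequence, the monotone convergence that Ref.~\cite{Pino12} inferred numerically for MPS is a theorem.

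For a single site $\Gamma_1=(n+1)/(n-\mu)+n/(\mu-n+1)$. Minimizing over $\mu$ gives
\begin{equation}
t_{\rm KT}(n)\geq\half\left(\sqrt{n+1}-\sqrt n\right)^2. \nonumber
\end{equation}
For two sites at $\mu=2/5$ the bound in \eqr{eq:dimer} increases on $0\leq t\leq1/10$ and ends below $9.7$. Hence $t_{\rm KT}(1)>1/10$. These first terms are far below the numerical values. At high filling, however, we can use arbitrarily long blocks and obtain a bound which is expected to be sharp.

Set $\nu=n+\half$, $\epsilon=1/\nu$, $J=\nu t$, $\tilde\mu=\mu-n+\half$ and $m_x=n_x-n$. Up to a constant,
\begin{gather}
H=\sum_x\left(\half m_x^2-\tilde\mu m_x\right)-J\sum_x(a_x^\dagger a_{x+1}+\textrm{H.c.}), \nonumber\\
a\ket{m}=\left[1+\epsilon\left(m-\half\right)\right]^{1/2}\ket{m-1}. \label{eq:rotor}
\end{gather}
At $\epsilon=0$ this is the quantum rotor chain, with $a=e^{-i\theta}$. For $\epsilon>0$ we let $a$ vanish on $m\leq-n$, which only adds decoupled states with energies of order $n^2$. The matrix elements of $a$ differ from $1$ by at most $\epsilon(|m|+\half)$. On a fixed block the perturbation is thus $O(\epsilon)$ relative to $1+\sum_xm_x^2$. By regular perturbation theory~\cite{Kato} the low-lying states converge to those of the rotor block. So do $\varphi_L$ and $\partial_J\varphi_L$, uniformly on compact sets that avoid its levels.

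At $\tilde\mu=0$ the rotor block has a unique ground state, positive in the variables $\theta_x$. Its path integral is a limit of ferromagnetic XY models. Ginibre's inequality~\cite{Ginibre70} then states that
\begin{equation}
G_{xy}(\tau)=\av{\cos[\theta_x(\tau)-\theta_y(0)]} \nonumber
\end{equation}
is non-decreasing in $J$. Its decay rate in $\tau$, the charge gap $g_L(J)$, is therefore non-increasing. The critical coupling of the rotor chain is $J_c=\sup\{J:\inf_Lg_L(J)>0\}$.

Fix $J_0<J_c$ and put $\delta=\inf_Lg_L(J_0)$. For rotors the double commutator used in \eqr{eq:gapcrit} equals $1$, and $\Gamma_L(x,x)\leq2/\delta$. The same argument now gives $\min_o\varphi_L(o)^2\leq8J_0^2/(L\delta^3)$ on the segment $\tilde\mu=0$, $0\leq J\leq J_0$. Choose $L$ so that this is below $1$. For large $n$ the whole segment is then certified in the BHM, and it has the density $n$ of its end point $t=0$. Hence
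\begin{equation}
\liminf_{n\to\infty}\,\left(n+\half\right)t_{\rm KT}(n)\geq J_c. \label{eq:liminf}
\end{equation}

\subsection{Divergence of the threshold for re-entrance}
\label{threshold}
Fix $L$, $o$ and any range $0<J_1\leq J\leq J_2$. We show that for large $n$ the region certified by the block, holding $nL$ bosons, has no re-entrance in this range.

For the rotor block with $|\tilde\mu|<g_L$ the ground state does not depend on $\tilde\mu$, so
\begin{equation}
\varphi_L(o)=2J\int_0^\infty\cosh(\tilde\mu\tau)\left[G_{o1}(\tau)+G_{oL}(\tau)\right]d\tau. \nonumber
\end{equation}
Ginibre's inequality gives $J\partial_J\varphi_L\geq\varphi_L$. By \eqr{eq:nobind}, the neighbouring levels of the BHM block are poles of $\varphi_L$. Their residues tend to positive limits uniformly on $[J_1,J_2]$. For large $n$ the set $\varphi_L=1$ therefore stays in a fixed compact subset of $|\tilde\mu|<g_L$. There the derivatives converge uniformly, so $\partial_J\varphi_L>0$ wherever $\varphi_L=1$.

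As the hopping increases at fixed $\mu$, the function $\varphi_L$ can thus cross $1$ only upwards. A certified region that has been left is never re-entered. The block length needed to display re-entrance in the $n$th lobe, on any fixed range of $J$, consequently diverges with $n$. This applies in particular to cluster mean-field theory.

\subsection{Entanglement scaling in the higher lobes}
\label{scaling}
We finally estimate the corresponding growth of the MPS threshold $\chi_*$. Unlike the preceding results, this is a scaling argument and not a proof. Following Ref.~\cite{Pino12} we assume a gap $\Delta=A\exp(-B/\sqrt{J_{\rm KT}-J})$, where $J_{\rm KT}=\nu t_{\rm KT}$. We also assume that an MPS follows the exact lobe until the correlation length $\xi\propto1/\Delta$ reaches $\chi^\kappa$~\cite{Tagliacozzo08}, with $\kappa=6/(1+\sqrt{12})$ for unit central charge~\cite{Pollmann09}. In addition we assume that non-universal quantities have expansions in $\epsilon$, and that the slope $-s$ of the centre line of the lobe at its tip has a non-zero limit. At unit filling $s\approx1.5$~\cite{Pino12}.

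The reflection $m\to-m$ turns the operator $a$ of \eqr{eq:rotor} into $a^\dagger$ with $\epsilon$ reversed. It therefore maps $H(J,\epsilon,\tilde\mu)$ exactly onto $H(J,-\epsilon,-\tilde\mu)$. So $\Delta$ and $J_{\rm KT}$ are even in $\epsilon$, while the centre line is odd. Near the tip, to leading order,
\begin{equation}
\frac{\partial\tilde\mu_\pm}{\partial J}=-\frac{s}{\nu}\mp\frac{\Delta\ln^3(A/\Delta)}{4B^2}. \nonumber
\end{equation}
For $s>0$ the hole boundary turns downwards when
\begin{equation}
\Delta\ln^3(A/\Delta)=4B^2s/\nu. \nonumber
\end{equation}
For $s<0$ the particle boundary would turn upwards instead. Every high lobe is thus re-entrant, over a window $J_{\rm KT}-J\simeq B^2/\ln^2\nu$ and a range of $\mu$ of width $|s|B^2/(\nu\ln^2\nu)$. The turning point has $\xi\sim\nu\ln^3\nu$. Equating this to $\chi^\kappa$ gives, up to logarithms,
\begin{equation}
\chi_*(n)\sim n^{(1+\sqrt{12})/6}\approx n^{0.74}. \label{eq:chistar}
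\end{equation}

The evenness in $\epsilon$ can be checked against published data. It requires $1/t_{\rm KT}=c_0\nu+c_1/\nu+c_2/\nu^3+\dots$, with no constant term. Keeping two terms and fixing them with the values for $n=1,2$ in Ref.~\cite{Carrasquilla13} predicts $7.869$ for $n=3$, within $0.1\%$ of the reported $7.876$. Using all three values gives
\begin{equation}
1/t_{\rm KT}(n)\approx2.267\,\nu-0.215/\nu+0.07/\nu^3, \nonumber
\end{equation}
which inherits any systematic error in those data. It suggests $J_c\approx0.441$ in \eqr{eq:liminf}.

\section{Conclusions}
\label{conclusion}
A switching identity for two copies of the BHM has allowed us to characterize its insulating phases in 1D by a condition on finite blocks. The resulting lobes are inner bounds at every filling. They converge to the exact lobes, and their tips increase to $t_{\rm KT}$. The same identity excludes fractional plateaus and forces the gap to close continuously. With two-site blocks we proved re-entrance for alternating hopping. For the uniform chain we proved that no fixed block length captures re-entrance in the high lobes. Scaling arguments indicate that the value $\chi=8$ of Ref.~\cite{Pino12} is the first member of a sequence growing as in \eqr{eq:chistar}.

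Two problems remain open. A rigorous proof of re-entrance in the uniform chain now needs only an evaluation of \eqr{eq:criterion} and \eqr{eq:surface} on long blocks with controlled numerical errors. An upper bound on $t_{\rm KT}$, which would turn \eqr{eq:tips} into a two-sided estimate, appears to need a different idea.

\begin{thebibliography}{99}
\bibitem{Fisher89} M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B {\bf 40}, 546 (1989).
\bibitem{Greiner02} M. Greiner {\em et al}., Nature {\bf 415}, 39 (2002).
\bibitem{Elstner99} N. Elstner and H. Monien, Phys. Rev. B {\bf 59}, 12184 (1999).
\bibitem{Kuhner00} T. D. K\"uhner, S. R. White, and H. Monien, Phys. Rev. B {\bf 61}, 12474 (2000).
\bibitem{Pino12} M. Pino, J. Prior, A. M. Somoza, D. Jaksch, and S. R. Clark, Phys. Rev. A {\bf 86}, 023631 (2012).
\bibitem{Carrasquilla13} J. Carrasquilla, S. R. Manmana, and M. Rigol, Phys. Rev. A {\bf 87}, 043606 (2013).
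\bibitem{Zuo21} Z. Zuo, S. Yin, X. Cao, and F. Zhong, Phys. Rev. B {\bf 104}, 214108 (2021).
\bibitem{Thamm25} M. Thamm {\em et al}., arXiv:2502.18622.
\bibitem{Ueltschi99} D. Ueltschi, J. Stat. Phys. {\bf 95}, 693 (1999).
\bibitem{Fernandez06} R. Fern\'andez, J. Fr\"ohlich, and D. Ueltschi, Commun. Math. Phys. {\bf 266}, 777 (2006).
\bibitem{Farhat26} S. Farhat, M. Lemm, D. P\'erice, and S. Petrat, arXiv:2612.31448.
\bibitem{Simon80} B. Simon, Commun. Math. Phys. {\bf 77}, 111 (1980); E. H. Lieb, {\em ibid}. {\bf 77}, 127 (1980); V. Rivasseau, {\em ibid}. {\bf 77}, 145 (1980).
\bibitem{Duminil16} H. Duminil-Copin and V. Tassion, Commun. Math. Phys. {\bf 343}, 725 (2016).
\bibitem{Ueltschi13} D. Ueltschi, J. Math. Phys. {\bf 54}, 083301 (2013).
\bibitem{Engelenburg23} D. van Engelenburg and M. Lis, Commun. Math. Phys. {\bf 399}, 85 (2023).
\bibitem{Miyao16} T. Miyao, J. Stat. Phys. {\bf 164}, 255 (2016).
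\bibitem{Newman75} C. M. Newman, Z. Wahrsch. Verw. Gebiete {\bf 33}, 75 (1975).
\bibitem{Buonsante04} P. Buonsante, V. Penna, and A. Vezzani, Phys. Rev. A {\bf 70}, 061603(R) (2004).
\bibitem{Danshita11} I. Danshita and A. Polkovnikov, Phys. Rev. A {\bf 84}, 063637 (2011).
\bibitem{Teichmann09} N. Teichmann and D. Hinrichs, arXiv:0909.3209.
\bibitem{Wang18} T. Wang {\em et al}., arXiv:1801.01862.
\bibitem{Kato} T. Kato, {\em Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Chaps. IV and VII.
\bibitem{Ginibre70} J. Ginibre, Commun. Math. Phys. {\bf 16}, 310 (1970).
\bibitem{Tagliacozzo08} L. Tagliacozzo, T. R. de Oliveira, S. Iblisdir, and J. I. Latorre, Phys. Rev. B {\bf 78}, 024410 (2008).
\bibitem{Pollmann09} F. Pollmann, S. Mukerjee, A. M. Turner, and J. E. Moore, Phys. Rev. Lett. {\bf 102}, 255701 (2009).
\end{thebibliography}

\end{document}
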